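\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CPoin}{\mathrm{cPoin}}
\newcommand{\Herm}{\mathrm{Herm}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{\sc Coloured Poincar\'e symmetry in any dimension:\\ classification, gravity and particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the extensions of the Poincar\'e algebra by generators of massless spin-two and spin-one fields in every space-time dimension $D\geq3$. The colour indices take values in a Jordan algebra for $D=3$ and in a commutative associative algebra for $D\geq4$, which for $D=5$ can also carry a bracket of Poisson type. For finitely many gravitons with kinetic terms of equal sign, the colours decouple when $D\geq4$. For $D=3$ the non-trivial building blocks form four infinite families, one of which is the known $\mf{su}(N,N)$ family, and an exceptional case based on $\mf e_{7(-25)}$ that has no associative colour factor. We give the corresponding Chern--Simons gravities, and a five-dimensional one with infinitely many colours. For every three-dimensional building block we obtain the world-line Lagrangian and the two-point function of the massive particle in closed form, compute its ordinary mass spectrum and show that its free field is local.
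\end{abstract}

\tableofcontents

\section{Introduction}

Massless vector fields can carry a colour index in the adjoint of any compact Lie algebra, but it is much harder to attach such an index to the graviton. The reason is visible in the symmetry algebra. Each graviton contributes a copy of the Killing vectors of the background, and these copies have to close into a Lie algebra. The result is an extended space-time symmetry, of the kind constrained by the Coleman--Mandula theorem~\cite{CM}.

Cutler and Wald found that gravitons can take values in a commutative associative algebra~\cite{CW}. Boulanger, Damour, Gualtieri and Henneaux proved that for a ghost-free collection of Pauli--Fierz fields the resulting gauge algebra is a direct sum of uncoloured ones~\cite{BDGH}. Allowing for parity violation, Boulanger and Gualtieri found an exotic theory in three dimensions, and a cubic vertex in five dimensions whose consistency at higher orders they left open~\cite{BG}.

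Vector fields change the situation in three dimensions, where gravity is a Chern--Simons theory~\cite{CS}. Gwak, Joung, Mkrtchyan and Rey obtained coloured (A)dS$_3$ gravity by completing the isometry algebra to an associative algebra and tensoring it with $N\times N$ matrices~\cite{GJMR}. Gomis, Joung, Kleinschmidt and Mkrtchyan used this method to construct the coloured Poincar\'e algebra $\mf{su}(N,N)\ltimes\mf{su}(N,N)$, together with its gravity theory and particle models, and raised the problem of going to other dimensions~\cite{GJKM}. The same matrix colouring has since been applied to Jackiw--Teitelboim gravity~\cite{AJY}.

In this paper we determine all coloured Poincar\'e algebras for all $D\geq3$. We only assume that the generators transform under the ordinary Poincar\'e subalgebra as those of spin-two and spin-one fields. We assume neither an associative structure nor parity invariance, and the Lie algebra of the spin-one generators is arbitrary. With finitely many gravitons and positive kinetic terms, we find that colours can interact only for $D=3$, where the building blocks are labelled by the simple Euclidean Jordan algebras. The algebra of~\cite{GJKM} belongs to complex hermitian matrices and has $N^2$ gravitons. The full list contains an indecomposable theory for every number $n\geq3$ of gravitons, as well as an exceptional theory with $27$ gravitons and colour algebra $\mf f_4$. For $D=5$ there is one further structure, which survives positivity when there are infinitely many colours.

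Several ingredients come from earlier work. Tits related Jordan algebras to Lie algebras that contain only adjoint and trivial representations of an $\mf{sl}_2$ subalgebra~\cite{Tits}, and his argument is our first step for $D=3$. Its analogue for other simple subalgebras is part of the theory of root-graded Lie algebras~\cite{BM}, which does not cover the non-semi-simple Poincar\'e algebra. Cocycles of the kind that we meet for $D=5$ are known in the cohomology of current algebras~\cite{Zus}. Our coloured Lorentz algebras are familiar in another role, as conformal algebras of Jordan algebras~\cite{Gun,FK}, and two of the families correspond to the orthogonal and symplectic Chan--Paton factors of higher-spin theory~\cite{KV}.

We then address two questions about coloured particles that remained open in~\cite{GJKM}. The first is to eliminate the momenta from the action with a matrix mass-shell constraint. The second is to pass to a field theory and find its content in terms of ordinary particles. We answer both for the massive scalar particle of positive energy and its free field, for all the simple Euclidean Jordan algebras at once.

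Section~\ref{sec:alg} states and proves the classification. The gravity actions are constructed in section~\ref{sec:grav}, and the particles are studied in section~\ref{sec:part}. Section~\ref{sec:concl} discusses the scope of the results, and two appendices contain the representation theory used along the way.

\section{\texorpdfstring{Colouring the Poincar\'e algebra in $D$ dimensions}{Colouring the Poincare algebra in D dimensions}}
\label{sec:alg}

We write the Poincar\'e algebra as $\mf s=\mf l\ltimes\mf t$, with $\mf l=\mf{so}(1,D-1)$, $\mf t=\R^{1,D-1}$ and mostly plus metric $\eta$. The gauge parameters that leave a free spin-two field unchanged form the adjoint representation of $\mf s$, and those of a vector field form a singlet. We therefore define a \textit{coloured Poincar\'e algebra} to be a real Lie algebra $\mf g\supset\mf s$ that decomposes as a representation of $\mf s$ according to
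\begin{align}
\label{eq:def}
\mf g=(\mf s\otimes V)\oplus\mf k\,.
\end{align}
Here $\mf s$ acts trivially on $V$ and $\mf k$, which may have any dimension, and $\mf s$ itself is $\mf s\otimes1$ for a distinguished element $1\in V$. Two such algebras are \textit{equivalent} if they are related by an isomorphism that is the identity on $\mf s$.

\subsection{Statement of the classification}
\label{sec:statement}

For $D=3$ we use $\mf s=\mf{sl}(2,\R)\otimes\R[\zeta]$ with $\zeta^2=0$, so that
\begin{align}
M_a=L_a\otimes1\,,\qquad P_a=L_a\otimes\zeta\,,\qquad [L_a,L_b]=\varepsilon_{ab}{}^cL_c\,,\qquad\varepsilon^{012}=1\,.
\end{align}
Then $\mf s\otimes V=\mf{sl}(2,\R)\otimes\cJ$ with $\cJ=\R[\zeta]\otimes V$.

For $D\geq4$ we let $B_\sigma$ be a basis of the invariant bilinear forms on $\mf l$. There are two for $D=4$ and one otherwise. For $D=5$ there is also the symmetric map
\begin{align}
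\label{eq:d}
d(M_{ab},M_{cd})=\tfrac12\,\varepsilon_{abcde}P^e\,.
\end{align}
We extend $B_\sigma$ and $d$ to $\mf s$ by letting them vanish when an argument lies in $\mf t$.

Multiplication by a colour $u$ is denoted by $\ell_u$. A commutative algebra is a Jordan algebra if $[\ell_{u^2},\ell_u]=0$ for all $u$. If a Lie algebra $\mf k$ acts by derivations on a commutative algebra, we call a real-bilinear antisymmetric map $\Delta$ with values in $\mf k$ a \textit{cocycle} when
\begin{align}
\label{eq:cocycle}
\Delta_{uv,w}+\Delta_{vw,u}+\Delta_{wu,v}=0\,,\qquad
[\kappa,\Delta_{u,v}]=\Delta_{\kappa u,v}+\Delta_{u,\kappa v}\quad(\kappa\in\mf k)\,.
\end{align}

\paragraph{General classification.}
The coloured Poincar\'e algebras are exactly the following ones. In all cases $\mf k$ is a subalgebra.
\begin{enumerate}
\item \underline{$D=3$}: The space $\cJ$ is a Jordan algebra over $\R[\zeta]$ with unit $1$, on which $\mf k$ acts by $\R[\zeta]$-linear derivations. For $x,y\in\mf{sl}(2,\R)$ and $u,v\in\cJ$,
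\begin{align}
\label{eq:br3}
[x\otimes u,y\otimes v]=[x,y]\otimes uv+\eta(x,y)\,\Delta_{u,v}\,,\qquad[\kappa,x\otimes u]=x\otimes\kappa u\,.
\end{align}
Here $\Delta$ is a cocycle with $\Delta_{\zeta,u}=0$ such that $\Delta_{u,v}$ acts on $\cJ$ as $[\ell_u,\ell_v]$.

\item \underline{$D=4$ and $D\geq6$}: The space $V$ is a commutative associative algebra with unit $1$, on which $\mf k$ acts by derivations. For $X,Y\in\mf s$ and $u,v\in V$,
\begin{align}
\label{eq:brD}
[X\otimes u,Y\otimes v]=[X,Y]\otimes uv+\sum_\sigma B_\sigma(X,Y)\,\Delta^\sigma_{u,v}\,,\qquad[\kappa,X\otimes u]=X\otimes\kappa u\,.
\end{align}
The $\Delta^\sigma$ are cocycles whose values act trivially on $V$.

\item \underline{$D=5$}: The data are those of the previous case, together with a $\mf k$-equivariant antisymmetric bracket on $V$ that obeys the Leibniz rule $\{uv,w\}=u\{v,w\}+v\{u,w\}$. The first commutator in~\eqref{eq:brD} acquires the term
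\begin{align}
\label{eq:br5}
d(X,Y)\otimes\{u,v\}\,.
\end{align}
The bracket need not satisfy the Jacobi identity.
\end{enumerate}
Two algebras are equivalent if and only if their data are isomorphic.

\paragraph{Positive algebras.}
In every dimension $V$ is a commutative algebra, where for $D=3$ we identify it with $\cJ/\zeta\cJ$. Following~\cite{BDGH}, we call $\mf g$ \textit{positive} if $V$ has a positive-definite scalar product with
\begin{align}
\label{eq:pos}
(uv,w)=(u,vw)\,.
\end{align}
This says that the kinetic matrix of the gravitons is positive and that their Einstein coupling is totally symmetric. For $D=3$ we derive the condition from the action in section~\ref{sec:form}.

A finite-dimensional unital Jordan algebra $J$ with such a scalar product is called Euclidean. In any Jordan algebra, $\Delta_{u,v}=[\ell_u,\ell_v]$ is a cocycle with values in the derivation algebra $\mf{der}\,J$~\cite{FK}. Hence~\eqref{eq:br3} defines the Lie algebras
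\begin{align}
\label{eq:hJ}
\mf h(J)=\big(\mf{sl}(2,\R)\otimes J\big)\oplus\mf{der}\,J\,,\qquad
\CPoin_3(J)=\mf h(J)\otimes\R[\zeta]\,.
\end{align}
The first is the Tits--Kantor--Koecher algebra of $J$ and plays the role of the coloured Lorentz algebra. The coloured translations are $\zeta\,\mf h(J)$.

\textit{The positive coloured Poincar\'e algebras with $n=\dim V<\infty$ are exactly the direct sums}
\begin{subequations}
\label{eq:main}
\begin{align}
\label{eq:main3}
D=3:&\qquad\mf g=\CPoin_3(J_1)\oplus\cdots\oplus\CPoin_3(J_p)\oplus\mf k_0\,,\\
\label{eq:mainD}
D\geq4:&\qquad\mf g=\mf s^{\oplus n}\oplus\mf k_0\,,
\end{align}
\end{subequations}
\textit{where the $J_i$ are simple Euclidean Jordan algebras, $\mf k_0$ is any Lie algebra and $\mf s$ is embedded diagonally.}

The simple Euclidean Jordan algebras were classified in~\cite{JNW}. Apart from $J=\R$, which gives the Poincar\'e algebra, they are listed in table~\ref{tab}.

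\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
$J$ & gravitons $n$ & colour algebra $\mf{der}\,J$ & coloured Lorentz algebra $\mf h(J)$\\\hline
$\R\oplus\R^{n-1}$ & $n$ & $\mf{so}(n-1)$ & $\mf{so}(2,n)$\\
$\Herm_N(\R)$ & $N(N+1)/2$ & $\mf{so}(N)$ & $\mf{sp}(2N,\R)$\\
$\Herm_N(\mathbb C)$ & $N^2$ & $\mf{su}(N)$ & $\mf{su}(N,N)$\\
$\Herm_N(\mathbb H)$ & $N(2N-1)$ & $\mf{usp}(2N)$ & $\mf{so}^*(4N)$\\
$\Herm_3(\mathbb O)$ & $27$ & $\mf f_{4(-52)}$ & $\mf e_{7(-25)}$
\end{tabular}
\caption{\label{tab}Simple Euclidean Jordan algebras and their Lie algebras~\cite{FK}, for $n\geq3$ and $N\geq2$. The product is $(\alpha,\vec u)(\beta,\vec v)=(\alpha\beta+\vec u\cdot\vec v,\,\alpha\vec v+\beta\vec u)$ in the first row and the symmetrised matrix product in the others. The cases $N=2$ coincide with $n=3,4,6$ in the first row.}
\end{table}

\subsection{Three dimensions}

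We begin with Tits' argument~\cite{Tits}. The Jacobi identity with one element of $\mf s$ says that the commutator of $\mf g$ is $\mf s$-equivariant. The only Lorentz-invariant tensors with two and three vector indices are $\eta$ and $\varepsilon$, and there is none with one index. So $\mf k$ is a subalgebra and the commutators have the form~\eqref{eq:br3}, with some commutative product and some antisymmetric $\Delta$.

Using $[[x,y],z]=\eta(y,z)x-\eta(x,z)y$, the Jacobi identity for $x\otimes u$, $y\otimes v$ and $z\otimes w$ becomes
\begin{align}
\sum_{\rm cyclic}\eta(x,y)\,z\otimes\big(\Delta_{u,v}w-[\ell_u,\ell_v]w\big)
+\eta([x,y],z)\sum_{\rm cyclic}\Delta_{uv,w}=0\,.
\end{align}
The three tensors $\eta(x,y)z$, $\eta(y,z)x$ and $\eta(z,x)y$ are linearly independent. The identity therefore holds if and only if $\Delta_{u,v}$ acts as $[\ell_u,\ell_v]$ and obeys the first condition in~\eqref{eq:cocycle}. For $u=v=w$ these two facts give $[\ell_{u^2},\ell_u]=0$, so $\cJ$ is a Jordan algebra. The Jacobi identity with one element of $\mf k$ says that it acts as a derivation and that the second condition in~\eqref{eq:cocycle} holds. With two and three elements of $\mf k$, it says that $\cJ$ is a representation of the Lie algebra $\mf k$.

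It remains to impose that $M_a$ and $P_a$ act as in~\eqref{eq:def}. This means that $\ell_1$ is the identity, that $\ell_\zeta$ is the given multiplication by $\zeta$, and that
\begin{align}
\Delta_{1,u}=\Delta_{\zeta,u}=0\,,\qquad\kappa1=\kappa\zeta=0\,.
\end{align}
The conditions involving $1$ follow from~\eqref{eq:cocycle} and the derivation property. From $\Delta_{\zeta,u}=0$ we get $[\ell_\zeta,\ell_u]=0$, so the product is $\R[\zeta]$-bilinear. Finally, a derivation annihilates $\zeta$ exactly when it is $\R[\zeta]$-linear. This establishes case 1. An equivalence commutes with the action of $\mf s$, so it consists of an $\R[\zeta]$-linear map on $\cJ$ and a linear map on $\mf k$. It preserves~\eqref{eq:br3} exactly when it is an isomorphism of the data.

\subsubsection*{Imposing positivity}

We use three facts about finite-dimensional real Jordan algebras. A Euclidean one is a direct sum of simple Euclidean ones~\cite{FK}. Every one contains a subalgebra complementary to its radical~\cite{Pen}. The derivations of a semi-simple one are spanned by the operators $[\ell_u,\ell_v]$~\cite{Jac}.

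Let $\mf g$ be positive with $n<\infty$. The ideal $\zeta\cJ$ squares to zero and has a semi-simple quotient, so it is the radical. Choose a complementary subalgebra $J\cong V$. Multiplication by $\zeta$ maps $J$ bijectively onto $\zeta\cJ$, and hence $\cJ\cong J\otimes\R[\zeta]$ as an algebra. Its $\R[\zeta]$-linear derivations form $\mf{der}\,J\otimes\R[\zeta]$, and they are spanned by the actions of the $\Delta_{u,v}$.

Let $\mf k_0\subset\mf k$ be the kernel of the action on $\cJ$, and let $\mf g'$ be the ideal spanned by $\mf{sl}(2,\R)\otimes\cJ$ and the $\Delta_{u,v}$. We have just seen that $\mf g=\mf g'+\mf k_0$. Since $\mf g'$ is generated by $\mf{sl}(2,\R)\otimes\cJ$, it commutes with $\mf k_0$ and is perfect, $[\mf g',\mf g']=\mf g'$. Thus $\mf g'$ is a central extension of $\mf h\otimes\R[\zeta]$ by $\mf z=\mf g'\cap\mf k_0$, where $\mf h=\mf h(J)$ is semi-simple.

This extension splits. Indeed, $\mf h$ lifts to $\mf g'$ by Levi's theorem, and $\zeta\mf h$ lifts to an $\mf h$-submodule by complete reducibility. The commutator of two lifted translations is then a $\mf z$-valued antisymmetric invariant form on $\mf h$. It vanishes, because invariant bilinear forms on a semi-simple Lie algebra are symmetric. As $\mf g'$ is perfect, we conclude that $\mf z=0$. Decomposing $J$ into simple ideals gives~\eqref{eq:main3}. Conversely, the algebras~\eqref{eq:main3} are positive, since for them $V=\bigoplus_iJ_i$.

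The last row of table~\ref{tab} cannot be reached by the method of~\cite{GJMR,GJKM}, even after taking subalgebras. Suppose that $\CPoin_3(J)$ is a subalgebra of $\mf{gl}(2,\R[\zeta])\otimes A$, where $A$ is unital and associative and $\mf s$ lies in the first factor. Comparing the generators that are Lorentz vectors gives an embedding of $J$ into $A\otimes\R[\zeta]$ with the symmetrised product. By Albert's theorem, $\Herm_3(\mathbb O)$ has no such embedding into any associative algebra~\cite{Alb}.

\subsection{Four and more dimensions}

For $D\geq4$ we show in appendix~\ref{app:inv} that the equivariant endomorphisms of $\mf s$ are scalars and that its invariant bilinear forms are spanned by the $B_\sigma$. We also show that the equivariant maps $\mf s\otimes\mf s\to\mf s$ are spanned by the commutator and, for $D=5$, by $d$. Moreover, $\mf s$ has no invariant vectors or covectors. It follows that $\mf k$ is a subalgebra and that the commutators have the form~\eqref{eq:brD}, with the extra term~\eqref{eq:br5} for $D=5$. At this stage we only know that the product is commutative with unit $1$, and that $\{\,,\}$ and the $\Delta^\sigma$ are antisymmetric. The statement about equivalences follows as before.

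The subspace $\mf t\otimes V$ is now an abelian ideal. This is the essential difference from $D=3$, where the commutator of a Lorentz generator with a translation can contain an element of $\mf k$. Jacobi identities with two or more elements of this ideal hold trivially. The identity for $x\otimes u$, $y\otimes v$ and one element of $\mf t\otimes V$, with $x,y\in\mf l$ regarded as $D\times D$ matrices, reads
\begin{align}
\label{eq:MMP}
xy\otimes\ell_u\ell_v-yx\otimes\ell_v\ell_u=[x,y]\otimes\ell_{uv}+\sum_\sigma B_\sigma(x,y)\,\mathbf 1\otimes\Delta^\sigma_{u,v}\big|_V\,.
\end{align}
Take $x=y=M_{12}$. Since $x^2$ and $\mathbf 1$ are linearly independent, we find $[\ell_u,\ell_v]=0$. Then $u(vw)=u(wv)=w(uv)$, so $V$ is associative. What is left of~\eqref{eq:MMP} says that each $\Delta^\sigma_{u,v}$ acts trivially on $V$.

Next consider three elements of $\mf l\otimes V$. The component of their Jacobi identity along $\mf l\otimes V$ vanishes by what we have just shown. Using $[z,d(x,y)]=d([z,x],y)-d([y,z],x)$, the rest becomes
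\begin{align}
\label{eq:MMM}
\sum_{\rm cyclic}d([x,y],z)\otimes\big(\{uv,w\}-u\{v,w\}-v\{u,w\}\big)
+\sum_\sigma B_\sigma([x,y],z)\sum_{\rm cyclic}\Delta^\sigma_{uv,w}=0\,.
\end{align}
The two sums lie in different subspaces. As $\mf l$ is perfect, the second one vanishes exactly when each $\Delta^\sigma$ obeys the first condition in~\eqref{eq:cocycle}. The first sum is present only for $D=5$. For $x=M_{12}$, $y=M_{23}$ and $z=M_{04}$ only one of its three terms survives, and $d([x,y],z)\neq0$. The Leibniz rule is therefore necessary, and it is clearly sufficient.

The Jacobi identities involving $\mf k$ say that the Lie algebra $\mf k$ acts by derivations of both operations on $V$, and that the second condition in~\eqref{eq:cocycle} holds. The conditions found so far imply $\{1,u\}=0$, $\Delta^\sigma_{1,u}=0$ and $\kappa1=0$, so $\mf s$ acts as required. This establishes cases 2 and 3.

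\subsubsection*{Imposing positivity}

Let $\mf g$ be positive with $n<\infty$. As in~\cite{BDGH}, the commuting symmetric operators $\ell_u$ can be diagonalised simultaneously. The homomorphism $u\mapsto\ell_u$ is injective, so $V$ has a basis with $e_ie_j=\delta_{ij}e_i$.

Any derivation $\delta$ obeys $\delta e_i=2e_i\,\delta e_i$. Multiplying by $e_i$ gives $e_i\,\delta e_i=0$, and hence $\delta=0$. Thus $\mf k$ acts trivially and the bracket $\{\,,\}$ vanishes. The cocycle condition for $(e_i,e_i,e_j)$ with $i\neq j$ gives $\Delta^\sigma_{e_i,e_j}=0$. Therefore $\mf g$ is the direct sum of $\mf k$ and the ideals $\mf s\otimes e_i$. Since this direct sum is evidently positive, the proof of~\eqref{eq:main} is complete.

\section{Coloured gravity in three and five dimensions}
\label{sec:grav}

\subsection{Invariant bilinear forms and kinetic terms}
\label{sec:form}

Consider a Chern--Simons theory for any three-dimensional coloured Poincar\'e algebra with $n<\infty$, built from a non-degenerate invariant symmetric form. Lorentz invariance makes $\mf k$ orthogonal to the other generators, and the pairing of $x\otimes u$ with $y\otimes v$ must be $\eta(x,y)\beta(u,v)$ for some non-degenerate form $\beta$ on $\cJ$. Invariance under~\eqref{eq:br3} gives $\beta(uv,w)=\beta(u,vw)$. Hence $(u,v)=\beta(\zeta u,v)$ defines a non-degenerate symmetric form on $V=\cJ/\zeta\cJ$ that satisfies~\eqref{eq:pos}.

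We expand the connection around Minkowski space as $dx^aP_a+L_a\otimes(\omega^a+\zeta h^a)+\ldots$, with $V$-valued one-forms $\omega^a$ and $h^a$. Suppressing wedge products and total derivatives, the quadratic Lagrangian of these fields is
\begin{align}
2\,(h_a,d\omega^a)+\varepsilon_{abc}\,dx^a\,(\omega^b,\omega^c)+\beta(\omega_a,d\omega^a)\,.
\end{align}
The last term is removed by a shift of $h^a$ that is linear in $\omega^a$. The other two are the first-order Pauli--Fierz Lagrangian with kinetic matrix $(\,,)$. If all gravitons have kinetic terms of the same sign, the gauge algebra is thus positive and is given by~\eqref{eq:main3}.

The summands in~\eqref{eq:main3} are mutually orthogonal, because each $\CPoin_3(J_i)$ is perfect. It is therefore enough to consider a simple $J$. On $\mf h=\mf h(J)$ we use the form
\begin{align}
\label{eq:form}
\la X,Y\ra=\frac1{2n}\Tr(\ad X\ad Y)\,,
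\end{align}
whose components are
\begin{align}
\la x\otimes u,y\otimes v\ra=\eta(x,y)\,(u,v)\,,\qquad\la\kappa,\Delta_{u,v}\ra=(\kappa u,v)\,.
\end{align}
From here on $(\,,)$ is the unique scalar product on $J$ with~\eqref{eq:pos} and $(1,1)=1$. The complexification of $\mf h$ is simple, so an invariant form on $\mf h\oplus\zeta\mf h$ is a multiple of~\eqref{eq:form} on each pair of summands. Invariance under translations forces it to vanish on $\zeta\mf h\times\zeta\mf h$, which leaves two parameters.

\subsection{Gravity actions in three dimensions}

With the connection $\Omega+\zeta E$, the general action for $\CPoin_3(J)$ is therefore
\begin{align}
\label{eq:S3}
S=\frac{k}{2\pi}\int\big\la E,\,d\Omega+\tfrac12[\Omega,\Omega]\big\ra
+\frac{\tilde k}{4\pi}\int\big\la\Omega,\,d\Omega+\tfrac13[\Omega,\Omega]\big\ra\,.
\end{align}
\textit{Every three-dimensional coloured Poincar\'e Chern--Simons gravity with finitely many gravitons of equal sign is a sum of actions~\eqref{eq:S3} and a decoupled Chern--Simons theory of vector fields.}

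For the component form we put $\Omega=L_a\otimes\omega^a+\varphi$ and $E=L_a\otimes e^a+\tilde\varphi$, where $\omega^a,e^a$ take values in $J$ and $\varphi,\tilde\varphi$ in $\mf{der}\,J$. The first term of~\eqref{eq:S3} is then
\begin{align}
\frac{k}{2\pi}\int\Big[\big(e_c,\,d\omega^c+\varphi\,\omega^c+\tfrac12\varepsilon_{ab}{}^c\,\omega^a\omega^b\big)
+\big\la\tilde\varphi,\,d\varphi+\tfrac12[\varphi,\varphi]\big\ra+\tfrac12\big(\tilde\varphi\,\omega^a,\omega_a\big)\Big]\,.
\end{align}
The components along the unit of $J$ give the Einstein--Hilbert action. The choice $J=\Herm_N(\mathbb C)$ gives the theory of~\cite{GJKM}. The smallest indecomposable coloured theory has three gravitons and colour algebra $\mf{so}(2)$. The exceptional theory contains the metric, $26$ further spin-two fields and two $\mf f_4$-valued vector fields.

\subsection{A five-dimensional model}
\label{sec:5d}

The term~\eqref{eq:br5} has the tensor structure of the five-dimensional deformation found in~\cite{BG}. By~\eqref{eq:mainD}, it cannot occur in a positive algebra with finitely many gravitons. We now show that it does occur with infinitely many, and that the resulting algebra can be gauged.

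Let $V$ be the real polynomial functions on the two-sphere, with their usual Poisson bracket and the positive scalar product $(u,v)=\int_{S^2}uv$. We take $\mf k$ to be a central copy of $V$ with generators $Q(u)$. By the Leibniz rule, $Q(\{u,v\})$ is a cocycle. Writing $X(u)$ for $X\otimes u$, the non-vanishing commutators are
\begin{subequations}
\label{eq:alg5}
\begin{align}
[M_{ab}(u),M_{cd}(v)]&=[M_{ab},M_{cd}](uv)+\tfrac12\varepsilon_{abcde}P^e(\{u,v\})-\tfrac12\eta_{ab,cd}\,Q(\{u,v\})\,,\\
[M_{ab}(u),P_c(v)]&=[M_{ab},P_c](uv)\,,
\end{align}
\end{subequations}
where $\eta_{ab,cd}=\eta_{ac}\eta_{bd}-\eta_{ad}\eta_{bc}$.

A Chern--Simons action requires an invariant cubic form. To find one, note that $u\star v=uv+\zeta\{u,v\}$ is an associative product on $V\otimes\R[\zeta]$. Choose $4\times4$ gamma matrices with $\gamma_{abcd}=\ci\varepsilon_{abcde}\gamma^e$. Since $\gamma_{ab}\gamma_{cd}+\gamma_{cd}\gamma_{ab}=2\gamma_{abcd}-2\eta_{ab,cd}$, the algebra~\eqref{eq:alg5} is realised by the $\star$-commutators of
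\begin{align}
M_{ab}(u)=\tfrac12\gamma_{ab}\,u\,,\qquad P_a(u)=\ci\zeta\gamma_a\,u\,,\qquad Q(u)=\zeta u\,.
\end{align}
Let $\Tr_\zeta$ denote the coefficient of $\zeta$ in $\int_{S^2}\tr$. It is cyclic because $\int_{S^2}\{u,v\}=0$, so the symmetrised $\Tr_\zeta$ of three generators is invariant. Its non-zero components are real and read
\begin{subequations}
\begin{align}
\la M_{ab}(u),M_{cd}(v),P_e(w)\ra&=-\varepsilon_{abcde}\,(uv,w)\,,\\
\la M_{ab}(u),M_{cd}(v),Q(w)\ra&=-\eta_{ab,cd}\,(uv,w)\,,\\
\la x(u),y(v),z(w)\ra&=\tfrac12\tr([x,y]z)\,(\{u,v\},w)\,,
\end{align}
\end{subequations}
with $x,y,z\in\mf l$ in the spinor representation.

We write the connection as $\omega+\zeta(\ci e^a\gamma_a+\varphi)$, where $\omega=\frac14\omega^{ab}\gamma_{ab}$ has the ordinary curvature $R^{ab}$. As $\zeta^2=0$, the dependence of the Chern--Simons form on $e^a$ and $\varphi$ is given by its first variation. Up to boundary terms, the gauge-invariant action is thus
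\begin{align}
\label{eq:S5}
S={}&-\frac34\int\!\!\int_{S^2}\Big(\varepsilon_{abcde}R^{ab}R^{cd}e^e+2R^{ab}R_{ab}\,\varphi\Big)\nonumber\\
&+\int\Tr_\zeta\Big(\omega\star d\omega\star d\omega+\tfrac32\,\omega^{\star3}\star d\omega+\tfrac35\,\omega^{\star5}\Big)\,.
\end{align}
The first term is Chamseddine's Poincar\'e gravity~\cite{Cham}, with one copy for each point of the sphere. The second line contains the Poisson bracket and couples the copies. Like its uncoloured version, this action has no Pauli--Fierz term around Minkowski space.

\section{Free coloured particles}
\label{sec:part}

We return to $D=3$ and fix a simple Euclidean Jordan algebra $J$ of dimension $n$.

\subsection{Coloured Minkowski space and its future cone}

Coloured Minkowski space is the vector space $\mf h=\mf h(J)$, on which the connected adjoint group $H$ acts as the coloured Lorentz group. We identify momenta with elements of $\mf h$ using~\eqref{eq:form}. The unit time-like vector $Z=L_0\otimes1$ determines the Cartan decomposition
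\begin{align}
\mf h=\mf h_0\oplus\mf p\,,\qquad\mf h_0=(L_0\otimes J)\oplus\mf{der}\,J\,,\qquad\mf p=(L_1\otimes J)\oplus(L_2\otimes J)\,.
\end{align}
The operator $\ad Z$ vanishes on $\mf h_0$ and is a complex structure on $\mf p\cong\mathbb C^n$. The form~\eqref{eq:form} is negative on $\mf h_0$ and positive on $\mf p$, and reversing its sign on $\mf h_0$ gives a norm $\|\cdot\|$.

As in~\cite{GJKM}, the scalar particle of mass $m>0$ and positive energy has the orbit action
\begin{align}
\label{eq:orb}
S=\int d\tau\,\la P,\dot X\ra\,,\qquad P\in\cO_m=\Ad(H)(mZ)\,.
\end{align}
The orbit is closed, has dimension $2n$ and carries an invariant measure $\mu$. We compare its orthogonal projection to $\mf h_0$ with the quadratic map
\begin{align}
\label{eq:q}
q(Y)=m\big(Z+\tfrac12[Y,[Y,Z]]\big)\,,\qquad Y\in\mf p\,.
\end{align}
Appendix~\ref{app:polar} shows that the two maps have the same image, and that they send $\mu$ and the Lebesgue measure of $\mf p$ to proportional measures. It also shows that $\cO_m\cap\mf h_0=\{mZ\}$.

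For $U\in\mf h_0$ the operator $A_U=-\ad Z\ad U|_{\mf p}$ is a hermitian $n\times n$ matrix, with $\tr A_U=-n\la Z,U\ra$. If $P\in\cO_m$ projects to $q(Y)$, invariance of the bilinear form gives
\begin{align}
\label{eq:energy}
-\la P,U\ra=m\Big(\frac1n\tr A_U+\frac12\la Y,A_UY\ra\Big)\,.
\end{align}
Taking $U=Z$ gives a lower bound on $\|P\|$, while $\la P,P\ra<0$ gives an upper bound:
\begin{align}
\label{eq:bounds}
m\big(1+\tfrac12\|Y\|^2\big)\leq\|P\|\leq\sqrt2\,\|q(Y)\|\leq\text{const}\cdot\big(1+\|Y\|^2\big)\,.
\end{align}

We define the future cone $\cC$ as the set of $X\in\mf h$ for which there is a $c>0$ with $-\la P,X\ra\geq c\|P\|$ on all of $\cO_m$. It is open, convex and $H$-invariant, and is an example of the invariant cones of~\cite{Vin}. A vector lies in $\cC$ exactly when it is conjugate to some $U\in\mf h_0$ with $A_U>0$. Sufficiency follows from~\eqref{eq:energy} and~\eqref{eq:bounds}. Conversely, for $X\in\cC$ the function $-\la P,X\ra$ attains its minimum on $\cO_m$, and after a conjugation it does so at $mZ$. Stationarity gives $[Z,X]=0$, so $X\in\mf h_0$, and the same two equations give $A_X\geq c$. For $X\in\cC$ we denote the eigenvalues of the corresponding $A_U$ by $\alpha_1,\ldots,\alpha_n$.

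\subsection{Geometric action}

Varying $P$ along the orbit in~\eqref{eq:orb} gives $[P,\dot X]=0$. Let $\dot X\in\cC$ and conjugate it to $U$. Since $\ad U$ preserves the Cartan decomposition and is invertible on $\mf p$, the momentum lies in $\cO_m\cap\mf h_0$. So $P=mZ$ is the unique solution, and eliminating the momentum leads to
\begin{align}
\label{eq:geo}
S=-m\int d\tau\,F(\dot X)\,,\qquad F(X)=\frac1n\sum_{i=1}^n\alpha_i=\frac1m\min_{P\in\cO_m}\big(-\la P,X\ra\big)\,.
\end{align}
As a minimum of linear functions, $F$ obeys the reverse triangle inequality $F(X+X')\geq F(X)+F(X')$. Straight world-lines therefore maximise this proper time. By the Cauchy--Schwarz inequality on $\mf h_0$ we have $F(X)\leq\sqrt{-\la X,X\ra}$, with equality only when $X$ is conjugate to a multiple of $Z$. For $n>1$ the particle thus measures a length of Finsler type, which differs from the one given by the invariant metric.

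\subsubsection*{The unitary family}

For $\mf h=\mf{su}(N,N)$, the matrix coordinates of~\cite{GJKM} are $\mathbb X=2X$ and $\mathbb P=2P$ in the defining representation, where $2Z=\ci\,\mathrm{diag}(\mathbf 1,-\mathbf 1)$. A velocity in $\cC$ is conjugate to $\dot{\mathbb X}=\ci\,\mathrm{diag}(\lambda_1,\ldots,\lambda_{2N})$. The eigenvalues of $A_U$ are $\frac12(\lambda_i-\lambda_j)$ with $i\leq N<j$, so the first $N$ of the $\lambda_i$ are the largest. Using $\sum_i\lambda_i=0$, the Lagrangian becomes\footnote{In this case the minimum in~\eqref{eq:geo} is a trace minimisation principle of the kind studied in~\cite{KSV}.}
\begin{align}
\label{eq:LN}
L=-\frac mN\,(\lambda_1+\cdots+\lambda_N)\,.
\end{align}
For $N=1$ this is $-m\sqrt{-\dot x^2}$. For $N=2$ write $\det(\lambda+\ci\dot{\mathbb X})=\lambda^4+a_2\lambda^2+a_3\lambda+a_4$. Then $L=-\frac m2\sqrt z$, where $z$ is the largest root of the resolvent cubic $z^3+2a_2z^2+(a_2^2-4a_4)z-a_3^2$.

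We can also find all branches of the Lagrangian $\frac1{2N}\Tr[\mathbb P\dot{\mathbb X}+\mathbb L(\mathbb P^2+m^2)]$ of~\cite{GJKM}, where $\ci\mathbb L\in\mf u(N,N)$. Since $\mathbb P$ is traceless, its equation says that $\dot{\mathbb X}+\mathbb{PL}+\mathbb{LP}$ is a multiple of the identity. Taking the commutator with $\mathbb P$ and using $\mathbb P^2=-m^2$ gives $[\mathbb P,\dot{\mathbb X}]=0$. For distinct $\lambda_i$ it follows that $\mathbb P=\ci m\,\mathrm{diag}(\sigma_i)$ with $\sigma_i=\pm1$ and $\sum_i\sigma_i=0$. Each such choice is a solution, with $\mathbb L=\mathbb P\dot{\mathbb X}/(2m^2)$. There are thus $\binom{2N}{N}$ branches, $L=-\frac m{2N}\sum_i\sigma_i\lambda_i$, and~\eqref{eq:LN} is the one that belongs to $\cO_m$.

\subsection{Two-point function and mass spectrum}

Following the proposal of~\cite{GJKM}, we take $L^2(\cO_m,\mu)$ as the one-particle space. The free hermitian field $\Phi$ on its bosonic Fock space has the two-point function
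\begin{align}
W(X)=\la0|\Phi(X)\Phi(0)|0\ra=\int d\mu(P)\,e^{\ci\la P,X\ra}\,.
\end{align}
By~\eqref{eq:bounds} the measure $\mu$ grows polynomially. Hence $W$ is a tempered distribution, and the same integral defines an $H$-invariant holomorphic function on the tube $\mf h-\ci\,\cC$. For $X=-\ci U$, equation~\eqref{eq:energy} turns it into a Gaussian integral over $\mf p\cong\mathbb C^n$. Absorbing a constant into $\mu$, we obtain
\begin{align}
\label{eq:W}
W(-\ci X)=\frac{e^{-mF(X)}}{\alpha_1\cdots\alpha_n}\,,\qquad X\in\cC\,,
\end{align}
which determines $W$ by analytic continuation. As an orbital integral, \eqref{eq:W} is a case of the non-compact Duistermaat--Heckman formula~\cite{PW}.

We can now read off the ordinary mass spectrum. For an ordinary future time-like vector $X=x^aL_a\otimes1$ of length $s$, all $\alpha_i$ equal $s$. The image of $\mu$ under the map to ordinary momenta $p_a=\la P,L_a\otimes1\ra$ therefore has, for $n>1$, the Laplace transform
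\begin{align}
\label{eq:KL}
\frac{e^{-ms}}{s^n}=\int_m^\infty dM\,\rho(M)\,\frac{e^{-Ms}}{s}\,,\qquad\rho(M)=\frac{(M-m)^{n-2}}{(n-2)!}\,.
\end{align}
The function $e^{-Ms}/s$ is the Laplace transform of the measure $d^2p/(2\pi p^0)$ on the shell of mass $M$. A measure is determined by its Laplace transform on an open set, so the image of $\mu$ is the superposition of these shells with density $\rho$.

A single coloured particle thus has the purely absolutely continuous mass spectrum $[m,\infty)$. For the algebra of~\cite{GJKM} the density is proportional to $(M-m)^{N^2-2}$. In particular, the assumption of a discrete particle spectrum in the Coleman--Mandula theorem fails.

\subsection{Locality}

The commutator of $\Phi(X)$ with $\Phi(0)$ is $W(X)-W(-X)$. We show that it vanishes on an open $H$-invariant set containing all ordinary space-like vectors. The argument adapts Jost's use of complex boosts~\cite{Jost}, with a wedge region of the type studied in~\cite{NO}.

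Let $K=L_1\otimes1$ and $\Lambda(z)=e^{z\ad K}$. The open wedge
\begin{align}
\mathcal W=\{X\in\mf h:\ [K,X]\in\cC\}
\end{align}
contains the positive multiples of $L_2\otimes1$, because $[L_1,L_2]=L_0$. The operator $\ad K$ is diagonalisable with eigenvalues $0$ and $\pm1$, so the imaginary part of $\Lambda(-\ci\theta)X$ is $-\sin\theta\,[K,X]$. For $X\in\mathcal W$ the function $W(\Lambda(z)X)$ is therefore holomorphic in the strip $-\pi<\mathrm{Im}\,z<0$. It does not depend on $\mathrm{Re}\,z$, and so it is constant. For a smooth $f$ with compact support in $\mathcal W$, it follows that
\begin{align}
I(\theta)=\int d\mu(P)\int dX\,f(X)\,e^{\ci\la\Lambda(\ci\theta)P,X\ra}
\end{align}
is constant for $0<\theta<\pi$.

For $0\leq\theta\leq\pi$ the exponential has modulus at most one on the support of $f$, and $\Lambda(\pm\ci\theta)$ is bounded. Integrating by parts in $X$ then bounds the inner integral by any inverse power of $1+\|P\|$, uniformly in $\theta$. Dominated convergence gives $I(0)=I(\pi)$.

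The map $T=\Lambda(\ci\pi)$ is a real involutive automorphism of $\mf h$ with $TZ=-Z$. Hence $-T$ maps $\cO_m$ to itself. It sends $\mu$ to an invariant measure and, being an involution, preserves it. Changing variables from $P$ to $-TP$ in $I(\pi)$ shows that $W(X)=W(-X)$ as distributions on $\mathcal W$. By invariance,
\begin{align}
[\Phi(X),\Phi(X')]=0\qquad\text{for}\quad X-X'\in\Ad(H)\,\mathcal W\,.
\end{align}
Every ordinary space-like vector is Lorentz conjugate to a positive multiple of $L_2\otimes1$, and so lies in this set.

\section{Conclusions}
\label{sec:concl}

We have classified the coloured Poincar\'e algebras with spin-two and spin-one generators for all $D\geq3$. Among the positive ones with finitely many gravitons, the construction of~\cite{GJKM} has no counterpart above three dimensions. In three dimensions it is one of the five cases in table~\ref{tab}. Each of these has a Chern--Simons gravity, a massive particle with the action~\eqref{eq:geo} and a local free field.

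The classification rests on~\eqref{eq:def} and does not constrain algebras with generators in other representations, such as higher-spin algebras. The definition also requires the Poincar\'e generators to belong to $\mf g$. If $\mf s$ only acts by derivations, as happens when some gravitons have no Einstein coupling~\cite{BG}, one can take the semi-direct sum with $\mf s$. The general classification then applies, although the resulting algebra need not be positive.

For $D\geq4$ our classification concerns symmetry algebras, and we have not classified Lagrangians. In particular, we do not know whether~\eqref{eq:alg5} is the symmetry of a theory with Einstein--Hilbert kinetic terms. The tensor $(\{u,v\},w)$ is totally antisymmetric, which is the condition for the cubic vertex of~\cite{BG} to exist, so this algebra is a natural place to look for a completion of that vertex. In three dimensions, the main remaining problem is to couple the field $\Phi$ to the gravity theory~\eqref{eq:S3}.

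\appendix

\section{Invariant tensors of the Poincar\'e algebra}
\label{app:inv}

Let $D\geq4$. Lorentz-invariant tensors are linear combinations of products of $\eta$ and at most one $\varepsilon$. There is thus none with three indices, and the only one with five indices is $\varepsilon$ for $D=5$. We write $[x,t]=xt$ for $x\in\mf l$ and $t\in\mf t$, and note that the centraliser of $\mf t$ in $\mf s$ is $\mf t$.

\paragraph{Endomorphisms.}
An equivariant map $f:\mf s\to\mf s$ preserves $\mf l$ and $\mf t$, since there is no three-index invariant, and it is a scalar $c$ on $\mf t$. Then $f(x)t=f(xt)=c\,xt$, so $f=c$ on all of $\mf s$.

\paragraph{Bilinear forms.}
For the same reason an invariant form $B$ does not pair $\mf l$ with $\mf t$. Moreover, $B([x,t],t')=B(x,[t,t'])=0$. Hence $B$ is a combination of the $B_\sigma$, which are symmetric and $\mf s$-invariant.

\paragraph{Bilinear maps.}
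Let $\Psi:\mf s\otimes\mf s\to\mf s$ be equivariant. The element $\Psi(t,t')$ commutes with all translations, so it lies in $\mf t$. It then defines a three-index invariant and vanishes. It follows that $\Psi(x,t)$ and $\Psi(t,x)$ also commute with all translations, and we can write
\begin{align}
\Psi(x,t)=f(x)\,t\,,\qquad\Psi(t,x)=-f'(x)\,t\,,
\end{align}
with Lorentz-equivariant maps $f,f':\mf l\to\mathrm{End}(\mf t)$. These take values in $\mf l$, because the symmetric tensors contain no summand of $\mf l$.

Let $\Psi_0(x,y)$ be the component of $\Psi(x,y)$ in $\mf l$. The condition $[t,\Psi(x,y)]=\Psi([t,x],y)+\Psi(x,[t,y])$ is the matrix equation
\begin{align}
\label{eq:Psi0}
\Psi_0(x,y)=f(x)\,y-f'(y)\,x\,.
\end{align}
After complexification, $f$ and $f'$ are scalars $f_i$ and $f'_i$ on the simple ideals $\mf l_i$. For $x\in\mf l_i$ and $y\in\mf l_j$, the symmetric part of~\eqref{eq:Psi0} gives
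\begin{align}
(f_i-f'_j)(xy+yx)=0\,.
\end{align}
For $i=j$ we can choose $\tr(xy)\neq0$. The case $i\neq j$ occurs only for $D=4$, where $x$ and $y$ commute and can be chosen invertible. Hence $f=f'=c$ is a single scalar. Subtracting $c$ times the commutator from $\Psi$ leaves a Lorentz-equivariant map $\mf l\otimes\mf l\to\mf t$. This is a five-index invariant, so it vanishes unless $D=5$, where it is a multiple of~\eqref{eq:d}. Conversely, $d$ is equivariant under translations because every term in that condition vanishes.

\section{Polar coordinates on the massive orbit}
\label{app:polar}

The comparison with~\eqref{eq:q} reflects the known symplectomorphism between a non-compact hermitian symmetric space and a vector space~\cite{McD}. We derive the part that we need directly.

Let $c_1,\ldots,c_r$ be primitive orthogonal idempotents of $J$ with sum $1$. The subalgebras $\mf{sl}(2,\R)\otimes c_j$ commute, and the $L_1\otimes c_j$ span a maximal abelian subspace of $\mf p$. On $\sum_jt_jL_1\otimes c_j$ the positive restricted roots are $t_j$, with multiplicity one, and $\frac12(t_i\pm t_j)$ for $i<j$, with a common multiplicity $\nu$~\cite{FK}. Let $H_0$ be the compact subgroup with Lie algebra $\mf h_0$. The polar decompositions of $\cO_m=H/H_0$ and of $\mf p$ are
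\begin{align}
\label{eq:polar}
P=m\Ad(g)\sum_j(\cosh t_j\,L_0+\sinh t_j\,L_2)\otimes c_j\,,\qquad
Y=\Ad(g)\sum_js_j\,L_1\otimes c_j\,,
\end{align}
with $g\in H_0$, $t_1\geq\cdots\geq t_r\geq0$ and $s_1\geq\cdots\geq s_r\geq0$. In particular, $P$ lies in $\mf h_0$ only if $P=mZ$.

The projection of $P$ to $\mf h_0$ and the element $q(Y)$ both have the form
\begin{align}
m\Ad(g)\sum_j(1+\xi_j)\,L_0\otimes c_j\,,
\end{align}
with $\xi_j=\cosh t_j-1$ and $\xi_j=\frac12s_j^2$ respectively. The two images are therefore equal.

In the coordinates~\eqref{eq:polar}, the densities of the invariant measures are $\prod\sinh\alpha(t)$ and $\prod\alpha(s)$, where the products run over the positive restricted roots with multiplicity~\cite[Ch.~I, \S5]{Hel}. Since $2\sinh\frac{t_i+t_j}2\sinh\frac{t_i-t_j}2=\cosh t_i-\cosh t_j$, both measures are proportional to
\begin{align}
\prod_{i<j}(\xi_i-\xi_j)^\nu\,d\xi_1\cdots d\xi_r\,dg\,,
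\end{align}
as claimed below~\eqref{eq:q}.

\end{document}
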